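\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\MLD}{\mathrm{MLD}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\sm}{\mathrm{sm}}

\title[Gaussian likelihood geometry by separation of variables]{Gaussian likelihood geometry by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Rocco, Gustafsson, and Schaffler proved that the maximum likelihood degree of a homogeneous polynomial on a projective variety $X$ counts the critical points of a rational function on $X$. They also expressed it through Euler characteristics, dual varieties, and Chern classes. We give short proofs of these results, starting from a separation of variables on the cone over $X$.
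\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{S}^n$ for the symmetric $n\times n$ matrices over $\C$. For generic $S\in\mathbb{S}^n$, the function
\[
M\mapsto\log\det(M)-\mathrm{tr}(SM)
\]
has finitely many critical points on the cone over a subvariety of $\PP(\mathbb{S}^n)$. Their number is the \emph{Gaussian maximum likelihood (ML) degree}, which goes back to \cite{SU10}.

In \cite{DGS22} the determinant is replaced by an arbitrary form. Let $X\subseteq\PP^n$ be an irreducible closed subvariety of dimension $d$, and let $F$ be a homogeneous polynomial of degree $k\geq1$ that does not vanish identically on $X$. For a nonzero linear form $u$, set
\[
\ell_{F,u}=\log F-u,\qquad f_{F,u}=F/u^k,\qquad D_{F,u}=X\cap V(Fu).
\]
Let $C_X^\circ$ be the set of smooth points of the affine cone $C_X$ at which $F\neq0$. Then $\MLD_F(X)$ is the number of critical points of $\ell_{F,u}$ on $C_X^\circ$ for generic $u$. The purpose of this note is to simplify the proofs of the main results of \cite{DGS22}, namely Theorems~1.1 and~1.3 there. We state them under the same numbers, the first in its scheme-theoretic form \cite[Theorem~3.5]{DGS22}.

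\begin{theorem}[Theorem~\ref{thm:split} and Corollary~\ref{cor:count}]
\label{thm:main}
For every $u\neq0$, projectivization identifies the critical scheme of $\ell_{F,u}$ on $C_X^\circ$ with that of $\log f_{F,u}$ on $X_\sm\setminus D_{F,u}$. For generic $u$, both consist of $\MLD_F(X)$ reduced points.
\end{theorem}

The case $F=\det$ reads as follows.

\begin{corollary}
For irreducible $X\subseteq\PP(\mathbb{S}^n)$ containing an invertible matrix and for generic $S$, the function $\log(\det(M)/\mathrm{tr}(SM)^n)$ has as many critical points on $X_\sm\setminus D_{\det,S}$ as the Gaussian ML degree of $X$.
\end{corollary}

\begin{theorem}[Theorems~\ref{thm:euler}, \ref{thm:dual}, and \ref{thm:chern}]
\label{thm:formulas}
Let $u$ be generic.
\begin{enumerate}
\item If $\Eu_X$ denotes the local Euler obstruction, then
\[
\MLD_F(X)=(-1)^d\chi(\Eu_X|_{X\setminus D_{F,u}}).
\]
This equals $(-1)^d\chi_{\mathrm{top}}(X\setminus D_{F,u})$ when $X\setminus V(F)$ is smooth.
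\item Let $Z\subseteq\PP^{n+1}$ be the closure of $\X=\{x\in C_X\mid F(x)=1\}$, and let $m$ be the multiplicity of the dual variety $Z^\vee$ at $o=[0:\ldots:0:1]$. Then
\[
\MLD_F(X)=\begin{cases}(\deg Z^\vee-m)/k&\text{if $Z^\vee$ is a hypersurface,}\\0&\text{otherwise.}\end{cases}
\]
\item Suppose that $X\setminus V(F)$ is smooth. Let $\pi\colon(Y,B)\to(X,D_{F,u})$ be a log resolution with $B=\mathrm{Supp}(\mathrm{div}(f_{F,u}\circ\pi))$, and let $B_1,\ldots,B_r$ be the components of $B$. Then $\MLD_F(X)$ is the degree of the $z^d$-coefficient of
\[
c_{\mathrm{tot}}(\Omega^1_Y)\prod_{i=1}^r(1-zB_i)^{-1}.
\]
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{DGS22} compares two ideals of Jacobian minors chart by chart, by repeated use of Cramer's rule. Here it comes from one identity. In the coordinates $[x]$ and $s=u(x)$ on the cone,
\[
\ell_{F,u}=\log f_{F,u}([x])+(k\log s-s).
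\]
The variables separate, so the critical scheme is a product, and its second factor is a reduced point. Eliminating a scale parameter is a familiar step in maximizing a likelihood, see for instance \cite{AKRS21}. The relation $u(x)=k$ at critical points is in \cite{DGS22}, and it is used in \cite{AGKMS23} and \cite[Section~3]{Gus23}. The latter derives from it a birational map between the affine and the projective likelihood correspondences. The product decomposition gives the scheme structure as well, for every $u$.

For Theorem~\ref{thm:formulas} we keep the cyclic cover $\X$ of \cite{DGS22}, where (1) and (3) are deduced from the global counting theorems of \cite{STV05} and \cite{CHKS06}. We assume neither of these.

Part (1), due to \cite{DP03} for $X=\PP^n$, follows by summing Euler characteristics over the fibers of $u\colon\X\setminus V(u)\to\C^*$. This is the Lefschetz pencil method, applied to the Euler obstruction in \cite{STV05,Tib05,ST10}. As $\chi(\C^*)=0$, only the critical points contribute. We need no vector fields on the Nash blow-up, and we do not have to show that $u=0$ is a general level. Apart from its formal properties, the only fact about $\Eu$ that we quote is the local Theorem~\ref{thm:local}, which is trivial for smooth varieties.

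Part (2) is the degree of a projection, as in \cite[Theorem~3.2]{RS10} and \cite[Theorem~13]{C+21}. Part (3) is a residue computation in the manner of \cite[Theorem~4]{CHKS06}. Section~\ref{sec:discrete} recovers the comparison with the discrete ML degree.

\begin{example}
Take the cuspidal cubic $X=V(x_1^2x_2-x_0^3)$ and $F=x_2$. Along the parametrization $[w^2:w^3:1]$ we have $1/f_{F,u}=u_0w^2+u_1w^3+u_2$. This has one critical point with $w\neq0$, so $\MLD_F(X)=1$. The curve $X\setminus D_{F,u}$ is homeomorphic to $\C$ minus three points, and $\Eu_X=2$ at the cusp, so the weighted Euler characteristic is $-1$. Finally, $Z^\vee=V(4\xi_0^3+27\xi_1^2(\xi_2+\tau))$ has degree $3$ and $m=2$.
\end{example}

\section{Critical schemes}

For a function $h$ on a smooth variety, $\Crit(h)$ denotes the zero scheme of the one-form $dh$. This form is algebraic for all the functions considered here. We regard $\ell_{F,u}$ as a function on $C_X^\circ$, and $\log f_{F,u}$ as a function on $X_\sm\setminus D_{F,u}$.

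A generic hyperplane contains neither $X$ nor a component of $X\cap V(F)$. So for generic $u$ we have $D_{F,u}=\mathrm{Supp}(\mathrm{div}(f_{F,u}))$, which is the definition in \cite{DGS22}. For special $u$, zeros and poles can cancel. In that case too $D_{F,u}$ means $X\cap V(Fu)$, as it must in \cite[Lemma~3.2]{DGS22}.

For a smooth locally closed subvariety $S\subseteq\C^{n+1}$ of pure dimension, consider the conormal bundle
\[
N_S=\{(x,\xi)\in S\times(\C^{n+1})^\vee\mid \xi|_{T_xS}=0\},
\]
and let $\overline{N}_S$ be its closure in $\C^{n+1}\times(\C^{n+1})^\vee$. The following fact is standard.

\begin{lemma}
\label{lem:generic}
For generic $u$, the scheme $\Crit(u|_S)$ is finite and reduced, its cardinality does not depend on $u$, and every point of $\overline{N}_S$ of the form $(x,u)$ lies in $N_S$.
\end{lemma}

\begin{proof}
The scheme $\Crit(u|_S)$ is the fiber over $u$ of $N_S\to(\C^{n+1})^\vee$. Source and target are smooth of dimension $n+1$. By generic smoothness, the map is therefore a finite \'etale cover, possibly empty, over a dense open set. The boundary $\overline{N}_S\setminus N_S$ has dimension at most $n$, so it does not dominate the target.
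\end{proof}

\section{Separation of variables}

\begin{theorem}
\label{thm:split}
For every $u\neq0$, the map $x\mapsto[x]$ induces an isomorphism of schemes $\Crit(\ell_{F,u})\cong\Crit(\log f_{F,u})$.
\end{theorem}

\begin{proof}
The Euler vector field $\sum x_i\partial/\partial x_i$ is tangent to $C_X^\circ$, and $d\ell_{F,u}$ takes the value $k-u$ on it. So $\Crit(\ell_{F,u})$ lies in the open set $C_X^\circ\setminus V(u)$. The map $x\mapsto([x],u(x))$ identifies this set with $(X_\sm\setminus D_{F,u})\times\C^*$, the inverse being $([x],s)\mapsto sx/u(x)$. In these coordinates $F=s^kf_{F,u}$, hence
\[
d\ell_{F,u}=d\log f_{F,u}+\frac{k-s}{s}\,ds.
\]
The two terms lie in the two direct summands of the cotangent bundle of the product. Therefore $\Crit(\ell_{F,u})=\Crit(\log f_{F,u})\times V(s-k)$ as schemes, and $V(s-k)$ is a reduced point.
\end{proof}

Next we make the function linear. Let $q\colon\X\to X\setminus V(F)$ be the projectivization map. Over the chart $x_i\neq0$ it extracts a $k$-th root of the unit $x_i^k/F$. So $q$ is an \'etale cover of degree $k$, and the $k$-th roots of unity act transitively on its fibers. In particular, $\X$ has pure dimension $d$, its components are permuted transitively, and $\X_\sm=q^{-1}(X_\sm\setminus V(F))$.

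\begin{proposition}
\label{prop:cover}
For every $u\neq0$ there is an equality of schemes
\[
q^{-1}(\Crit(\log f_{F,u}))=\Crit(u|_{\X_\sm})\setminus V(u).
\]
For generic $u$, no point of $\Crit(u|_{\X_\sm})$ lies on $V(u)$.
\end{proposition}

\begin{proof}
We have $f_{F,u}\circ q=u^{-k}$, so $q^*d\log f_{F,u}=-k\,du/u$. Since $q$ is \'etale, this gives the equality. By Bertini's theorem, a generic $V(u)$ is transverse to $X_\sm$. At a point of $\X_\sm\cap V(u)$ with $x_i\neq0$ we then have $du=x_i\,q^*d(u/x_i)\neq0$.
\end{proof}

Combining Theorem~\ref{thm:split}, Proposition~\ref{prop:cover}, and Lemma~\ref{lem:generic} for $S=\X_\sm$ gives the following, which completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:count}
For generic $u$, the scheme $\Crit(\ell_{F,u})$ is finite and reduced, and its cardinality does not depend on $u$. Thus $\MLD_F(X)$ is well defined, and
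\[
\MLD_F(X)=\#\,\Crit(\log f_{F,u})=\tfrac1k\,\#\,\Crit(u|_{\X_\sm}).
\]
\end{corollary}

\section{Three computations of the ML degree}

We write $[x:t]$ for the coordinates on $\PP^{n+1}$ and $H_\infty=V(t)\cong\PP^n$ for the hyperplane at infinity. We abbreviate $N=N_{\X_\sm}$.

\subsection{MLD as a weighted Euler characteristic}

Our reference for Whitney stratifications is \cite[Part~I, Chapter~1]{GM88}. Let $M$ be a closed subvariety of a smooth variety, with a finite algebraic Whitney stratification. Let $\alpha\colon M\to\mathbb{Z}$ be constant on strata, and let $g$ be a regular function on the ambient variety. A \emph{stratified critical point} is a critical point of the restriction of $g$ to a stratum. The Milnor fiber at $p\in M$ is $\Phi_p=M\cap\mathbb{B}_\varepsilon(p)\cap g^{-1}(c')$, where $0<|c'-g(p)|\ll\varepsilon\ll1$.

If $A$ is a subvariety or a Milnor fiber, we put $\chi(\alpha|_A)=\sum_S\alpha(S)\chi(S\cap A)$, summing over the strata. When $\alpha$ is the indicator function of a closed union of strata $W$, this is $\chi(W\cap A)$; see \cite{Sch02} for the case of Milnor fibers. Set
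\[
\delta_p(\alpha,g)=\alpha(p)-\chi(\alpha|_{\Phi_p}).
\]

The local Euler obstruction is constant on Whitney strata, equals $1$ at smooth points, and is invariant under local analytic isomorphisms. We use one further property, its local Euler condition.

\begin{theorem}[{\cite[Theorem~3.1 and Corollary~5.4]{BMPS04}, see also \cite{Sch02}}]
\label{thm:local}
Let $W\subseteq\C^{n+1}$ be a Whitney stratified closed subvariety of pure dimension. Let $u$ be a linear form with no stratified critical points in a punctured neighborhood of $p\in W$. If $(p,u)\notin\overline{N}_{W_\sm}$, then $\delta_p(\Eu_W,u)=0$.
\end{theorem}

The next lemma is the classical Riemann--Hurwitz count, over $\C^*$.

\begin{lemma}
\label{lem:RH}
If $g\colon M\to\C$ is proper and its set $\Sigma$ of stratified critical points is finite, then
\[
\chi(\alpha|_{M\setminus g^{-1}(0)})=\sum_{p\in\Sigma,\ g(p)\neq0}\delta_p(\alpha,g).
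\]
\end{lemma}

\begin{proof}
By linearity, assume that $\alpha$ is the indicator function of a closed union of strata $W$. Put $W_c=W\cap g^{-1}(c)$. Given $c$, choose small balls around the points of $\Sigma\cap W_c$, with boundary spheres transverse to the strata of $W_c$. For $c'\neq c$ close to $c$, Thom's first isotopy lemma identifies the parts of $W_c$ and $W_{c'}$ outside the open balls, including the parts on the spheres. In the ball around $p$, the set $W_c$ is a cone and $W_{c'}$ is $W\cap\Phi_p$. Hence
\[
\chi(W_c)=e+\sum_{p\in\Sigma,\ g(p)=c}\delta_p(\alpha,g),
\]
where $e$ is the Euler characteristic of the fiber of the bundle $W\setminus g^{-1}(g(\Sigma))\to\C\setminus g(\Sigma)$. Now add up over $\C^*$. The term $e$ contributes $e\cdot\chi(\C^*)=0$.
\end{proof}

\begin{theorem}
\label{thm:euler}
For generic $u$, we have $\MLD_F(X)=(-1)^d\chi(\Eu_X|_{X\setminus D_{F,u}})$.
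\end{theorem}

\begin{proof}
Fix a Whitney stratification of $Z$ in which $Z\cap H_\infty$ is a union of strata. Choose $u$ generic, so that Lemma~\ref{lem:generic} applies to $\X_\sm$ and to each stratum in $\X$. By Bertini's theorem we may also assume that, inside $H_\infty$, the hyperplane $A=V(u)$ is transverse to each stratum at infinity. Take coordinates $x=(u,y)$ and consider
\[
\beta\colon\PP^n\times\C\to\PP^{n+1},\qquad([y:t],c)\mapsto[ct:y:t].
\]
Let $M=\beta^{-1}(Z)$, and let $g\colon M\to\C$ be the second projection, which is proper.

Where $t\neq0$, the map $\beta$ is an isomorphism onto $\C^{n+1}$, and it identifies $g$ with $u|_\X$. Moreover, $\beta$ embeds $\PP^n\times\{c\}$ as a hyperplane meeting $H_\infty$ in $A$. This hyperplane is therefore transverse to every stratum $S\subseteq H_\infty$. So $\beta$ is transverse to all strata, and their preimages form a Whitney stratification of $M$. Its strata at infinity are the products $(S\cap A)\times\C$, on which $g$ has no critical points. Thus $\Sigma$ is the finite set of stratified critical points of $u$ on $\X$. Lemma~\ref{lem:RH}, applied to $\Eu_\X$ extended by zero to $M$, gives
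\begin{equation}
\label{eq:sum}
\chi(\Eu_\X|_{\X\setminus V(u)})=\sum_{p\in\Sigma,\ u(p)\neq0}\delta_p(\Eu_\X,u).
\end{equation}

If $(p,u)\notin\overline{N}$, the term at $p$ vanishes by Theorem~\ref{thm:local}. Otherwise, by Lemma~\ref{lem:generic}, $p$ is a nondegenerate critical point of $u|_{\X_\sm}$. Its Milnor fiber is homotopy equivalent to a sphere of dimension $d-1$ (empty if $d=0$), so the term is $(-1)^d$. Every point of $\Crit(u|_{\X_\sm})$ occurs in the sum, since it is critical on its stratum and lies off $V(u)$ by Proposition~\ref{prop:cover}. By Corollary~\ref{cor:count}, the right side of \eqref{eq:sum} is $(-1)^dk\,\MLD_F(X)$. The left side is $k\,\chi(\Eu_X|_{X\setminus D_{F,u}})$, because $q$ is an \'etale cover of degree $k$.
\end{proof}

\subsection{MLD via the dual variety}

The variety $Z$ may be reducible, and $Z^\vee$ is the reduced union of the duals of its components. These duals all have the same dimension, since the roots of unity permute them transitively. We use the biduality theorem \cite[Chapter~1, Theorem~1.1]{GKZ94}: an irreducible projective variety and its dual have the same conormal variety. Consequently, distinct varieties have distinct duals, and a conormal variety maps birationally onto the dual whenever the dual is a hypersurface.

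\begin{theorem}
\label{thm:dual}
We have $k\,\MLD_F(X)=\deg Z^\vee-m$ if $Z^\vee$ is a hypersurface, and $\MLD_F(X)=0$ otherwise.
\end{theorem}

\begin{proof}
The $n$-dimensional variety $\PP(N)$ is open and dense in the conormal variety of $Z$. Its projection to $(\PP^n)^\vee$ factors as
\[
\PP(N)\xrightarrow{\ \gamma\ }Z^\vee\setminus\{o\}\xrightarrow{\ \rho\ }(\PP^n)^\vee,\qquad(x,[\xi])\mapsto[\xi:-\xi(x)]\mapsto[\xi].
\]
By Corollary~\ref{cor:count}, a generic fiber of $\rho\circ\gamma$ has $k\,\MLD_F(X)$ points. If $\dim Z^\vee<n$, this fiber is empty. Otherwise $\gamma$ is birational by biduality, so we may count a generic fiber of $\rho$ instead. Let $G(\xi,\tau)$ be a reduced equation of $Z^\vee$. By the definition of multiplicity, $G$ has degree $\deg Z^\vee-m$ in $\tau$. As $G$ is reduced, this is the number of distinct roots of $G(\xi,\cdot)$ for generic $\xi$.
\end{proof}

\subsection{MLD via logarithmic forms}

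Assume that $X\setminus V(F)$ is smooth and that $u$ is generic. As in \cite{DGS22}, a log resolution $\pi\colon Y\to X$ has $Y$ smooth and projective, is an isomorphism over $X\setminus D_{F,u}$, and makes $B=\pi^{-1}(D_{F,u})=\sum B_i$ a simple normal crossing divisor. We write $c_{\mathrm{tot}}=\sum c_iz^i$.

\begin{theorem}
\label{thm:chern}
If $B=\mathrm{Supp}(\mathrm{div}(f_{F,u}\circ\pi))$, then $\MLD_F(X)$ is the degree of the $z^d$-coefficient of $c_{\mathrm{tot}}(\Omega^1_Y)\prod_i(1-zB_i)^{-1}$.
\end{theorem}

\begin{proof}
The form $\omega=d\log(f_{F,u}\circ\pi)$ is a section of the rank $d$ bundle $\Omega^1_Y(\log B)$. Near a point $p\in B$, choose coordinates centered at $p$ with $B=V(y_1\cdots y_j)$. Then $f_{F,u}\circ\pi$ is a unit times $y_1^{a_1}\cdots y_j^{a_j}$, and $a_1\neq0$ by hypothesis. The coefficient of $dy_1/y_1$ in $\omega$ equals $a_1$ at $p$, so $\omega$ has no zeros on $B$. By Corollary~\ref{cor:count}, its zero scheme consists of $\MLD_F(X)$ reduced points. Hence $\MLD_F(X)=\deg c_d(\Omega^1_Y(\log B))$. To conclude, use the residue sequence
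\[
0\to\Omega^1_Y\to\Omega^1_Y(\log B)\to\bigoplus_i\mathcal{O}_{B_i}\to0
\]
and the identity $c_{\mathrm{tot}}(\mathcal{O}_{B_i})=(1-zB_i)^{-1}$.
\end{proof}

\section{Comparison with the discrete ML degree}
\label{sec:discrete}

Suppose that $X$ lies in no coordinate hyperplane. Let $F=\prod x_i^{a_i}$ with generic positive integers $a_i$, and let $v=\sum x_i$. Then $\Crit(\log f_{F,v})$ is finite \cite[Theorem~1.6]{HS14}, and its cardinality is the \emph{discrete ML degree} of $X$. We follow the plan of \cite[Proposition~6.1]{DGS22}, with the open mapping theorem in place of Zariski's Main Theorem.

\begin{proposition}
Embed $\PP^n$ in $\PP(\mathbb{S}^{n+1})$ as the diagonal matrices. Then the discrete ML degree of $X$ is at most its Gaussian ML degree.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cover}, each point of $\Crit(\log f_{F,v})$ gives $k$ isolated points in the fiber of $N\to(\C^{n+1})^\vee$ over $v$. A holomorphic map between manifolds of equal dimension is open near an isolated point of a fiber. So all nearby fibers have at least as many points, and the discrete ML degree is at most $\MLD_F(X)$ by Corollary~\ref{cor:count}. By Theorem~\ref{thm:euler}, the latter depends on $F$ only through $V(F)$. It therefore equals $\MLD_{x_0\cdots x_n}(X)$, which is the Gaussian ML degree.
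\end{proof}

\end{document}
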